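# The Edge of Spiral Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability spectrum of a spiral wave on a disk of radius $R$ is analyzed near an edge $\lambda_*$ of the absolute spectrum. For analytic kinetics, and under non-resonance conditions, the eigenvalues magnified by the factor $R$ converge to an explicit curve that depends on the model only through one angle. The curve is either Y-shaped or a single arc, and it carries of order $\sqrt R$ eigenvalues with an explicit density. Its last eigenvalues are given by zeros of the Airy function. Away from the edge, the distance to the absolute spectrum is in general of order $\log(R|\lambda-\lambda_*|)/R$ rather than $1/R$. Eigenfunctions near the edge differ from pure exponentials by an explicit factor $e^{O(\sqrt R)}$. Non-diffusing species are allowed.

## 1. Introduction

Spiral waves organize many excitable and oscillatory media, and their breakup can often be traced to eigenvalues of a linearized reaction-diffusion equation on a large disk. Sandstede and Scheel [7, 9] showed that, as the radius $R$ grows, these eigenvalues either converge to isolated points or gather along the absolute spectrum, a set of curves determined by the far-field wave train. The curves end at branch points of the dispersion relation, which we call *edges*. Edges matter for stability because they are often the rightmost points of the curves.

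Wheeler and Barkley [13] tested this theory for $R=20,40,80$ and found convergence consistent with the rate $1/R$. Near the edges their results were inconclusive. In one case the eigenvalue branch curved and perhaps folded. Eigenfunctions grew more slowly than predicted, and point eigenvalues appeared unexpectedly close by.

The closest later work is by Sandstede and Scheel. In [8] they showed that curvature leads to a Schrödinger equation with a $1/r$ potential near an edge, and they obtained sequences of point eigenvalues from it. That equation and those sequences are their discovery. Their memoir [9] proves accumulation of eigenvalues at simple, non-resonant points of the absolute spectrum, where the two critical spatial eigenvalues are distinct. Dodson, Goh and Sandstede [3] bound the resolvent away from the limiting spectrum. To our knowledge, the limit of the disk spectrum at an edge has not been determined.

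We determine it here. There is a complex number $b$, computable from the wave train, such that the rescaled eigenvalues $t=R(\lambda-\lambda_*)/b$ converge to a universal curve $\Gamma_\alpha$ (Theorem 3.1). Unless a certain coefficient is real, this curve has an arm ending at $t=1$, along which

$$\lambda_n=\lambda_*+\frac bR+\frac{\text{const}\cdot j_n}{R^{4/3}}+o(R^{-4/3}),\qquad \mathrm{Ai}(-j_n)=0 .$$

We also locate the remaining eigenvalues in a fixed neighborhood of the edge, which gives the sharp convergence rate (Theorem 3.2), and we find the shape of the eigenfunctions (Theorem 3.3).

Y-shaped spectra are familiar from the Orr–Sommerfeld equation and from analytic Sturm–Liouville problems [10]. Such spectra are very sensitive to non-analytic perturbations [2, 4], and this is the main obstacle here. Solutions of the reduced equation vary by factors $e^{C\sqrt R}$ across the disk, so a remainder known only to be $O(R^{-N})$ cannot be neglected. We therefore first reduce the planar problem, with exponentially small error, to an equation with analytic coefficients.

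Throughout, eigenvalues are counted with algebraic multiplicity, and $C,c$ denote positive constants.

## 2. Model and Methods

### 2.1 Model

Consider $u_t=D\Delta u+f(u)$, where $f$ is real analytic and $D\ne0$ is diagonal with entries $D_j\ge0$. Diffusing species obey Neumann boundary conditions. A spiral rotating with frequency $\omega\neq0$ solves

$$\mathcal Du+f(u)=0,\qquad \mathcal D=D\Delta+\omega\partial_\theta .$$

Its far field is a nonconstant $2\pi$-periodic wave train $u_0(\vartheta)$ with wavenumber $k\neq0$, so that $k^2Du_0''+\omega u_0'+f(u_0)=0$. On periodic functions put $\partial=\partial_\vartheta$, $(y,z)=\int_0^{2\pi}y\cdot z\,d\vartheta$ (bilinear), and

$$B_0=f'(u_0),\qquad L_0(\nu)=D(\nu+k\partial)^2+\omega\partial+B_0 .$$

We call $\nu$ a *spatial eigenvalue* at $\lambda$ if $L_0(\nu)-\lambda$ is not invertible. We write $\|v\|_s$ for the $L^2(dr\,d\theta)$ norm over $|r-s|\le1$.

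**(H1) Wave train.** At $\lambda=0$ the only imaginary spatial eigenvalue is $0$. The kernel of $L_0(0)$ is spanned by $u_0'$, and $Du_0''$ is not in its range. If some $D_j$ vanish, the non-diffusing block of $\omega\partial+B_0-\lambda$ is invertible for $\lambda=0$ and $\lambda=\lambda_*$.

**(H2) Edge.** The number $\lambda_*$ is an algebraically simple eigenvalue of $L_0(\nu_*)$. It continues as $\lambda_*+d(\nu-\nu_*)^2+\cdots$ with $d\ne0$. No other spatial eigenvalue at $\lambda_*$ has real part $\eta:=\operatorname{Re}\nu_*$. The coefficient $b$ in (2.1) below is nonzero.

**(H3) Spirals.** There is a smooth planar spiral $u_*$, with $\partial_\theta u_*$ bounded, such that $u_*(r,\theta)-u_0(\theta+\varphi(r))\to0$ uniformly and $\varphi'(r)\to k$ as $r\to\infty$. On large disks there are spirals $(u_R,\omega_R)$ with

$$|u_R-u_*|\le Ce^{-c(R-r)},\qquad|\omega_R-\omega|\le Ce^{-cR}.$$

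Moreover $u_R(R+\rho,\theta-\varphi(R))$ converges, locally uniformly in $\rho\le0$, to a boundary sink $u_{\rm bs}(\rho,\theta)$.

The three linearizations are

$$\mathcal L_R=D\Delta+\omega_R\partial_\theta+f'(u_R),\qquad \mathcal L_*=\mathcal D+f'(u_*),\qquad \mathcal L_{\rm bs}=D\partial_\rho^2+\omega\partial_\theta+f'(u_{\rm bs}).$$

**(H4) Non-resonance.** For all small $\gamma>0$:

- (a) In the norm $\|e^{-(\eta+\gamma)r}v\|_{L^2(\mathbb R^2)}$, the operator $\mathcal L_*-\lambda_*$ is onto and has a one-dimensional kernel.
- (b) In the norm $\|e^{-(\eta+\gamma)\rho}v\|_{L^2(\rho<0)}$, the operator $\mathcal L_{\rm bs}-\lambda_*$ has closed range of codimension one. It has no nonzero null solution with $e^{-\eta\rho}\|v\|_\rho$ bounded.
- (c) The far-field amplitudes $c_\pm$ of the kernel in (a), defined in (2.8), satisfy $c_-\ne0$, and also $c_+\neq0$ if $\operatorname{Re}(b/d)>0$.

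For $D>0$, a transverse spiral and a non-degenerate boundary sink produce the family $u_R$ in (H3); see [9, Theorem 3.19] and the estimates restated in [3]. The indices $+1$ and $-1$ in (H4) express that $\lambda_*$ belongs to the absolute spectrum. The rest of (H4) excludes exceptional solutions at the single point $\lambda_*$.

### 2.2 Analytical tasks

Let $p_0+p_1(\nu-\nu_*)+\cdots$ and $\psi_0+\psi_1(\nu-\nu_*)+\cdots$ be the eigenvectors of $L_0(\nu)$ and of its transpose for the eigenvalue in (H2). Normalize them by $(\psi_0,p_0)=1$ and $(\psi_1,p_0)=0$. By (H1) there are unique $\beta$ and $u_1$ with

$$L_0(0)u_1+2k\beta Du_0''+kDu_0'=0,\qquad (u_0',u_1)=0 .$$

Define

$$b=\big(\psi_0,\;D(\nu_*+k\partial)(1+2\beta\partial)p_0+f''(u_0)[u_1,p_0]\big),\qquad a_*=\frac bd,\qquad \alpha=\arg a_* .\tag{2.1}$$

After complex conjugation we may assume $0\le\alpha\le\pi$.

There are three tasks: to approximate the far field with exponential accuracy, to reduce the eigenvalue problem to a scalar equation, and to solve that equation uniformly near the edge.

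We use one elementary estimate repeatedly. On the plane or a disk, $\mathcal D$ is the sum of a nonpositive self-adjoint operator and a commuting skew-adjoint one. Hence

$$\|\omega v_\theta\|\le\|\mathcal Dv\|,\qquad \|D^{1/2}v_r\|^2\le\|\mathcal Dv\|\,\|v\|.\tag{2.2}$$

The same holds for $D(\partial_\rho^2+\varsigma(\rho)\partial_\theta^2)+\omega\partial_\theta$ on a cylinder or half-cylinder, for any bounded $\varsigma\geq 0$. Exponential weights change these bounds only by constants and multiples of $\|v\|$.

Now suppose $(\mathcal D+B)v=g$ with $B$ and $B_\theta$ bounded. Apply (2.2), with a cutoff, to $v$ and to its difference quotients in $\theta$. This gives the *interior estimate*: the $L^2$ norms of $v_\theta,v_{\theta\theta},Dv_r,Dv_{rr}$ on a unit annulus are bounded by those of $v,g,g_\theta$ on a slightly larger one.

### 2.3 Far-field approximation

We seek an approximate spiral $\tilde u=U(r,\vartheta)$, where $\vartheta=\theta+\tilde\varphi(r)$ and $\tilde\varphi'=q$:

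$$D\big[(\partial_r+q\partial)^2U+r^{-1}(\partial_r+q\partial)U+r^{-2}\partial^2U\big]+\omega\partial U+f(U)=0,\qquad (u_0',U-u_0)=0.\tag{2.3}$$

We also seek two approximate adjoint solutions, the rows $\Psi_1,\Psi_2$ of a matrix $\Psi(r,\vartheta)$, and scalar functions $\nu(r),Q(r)$. With

$$A=\begin{pmatrix}\nu&1\\Q&\nu\end{pmatrix},\qquad\nabla=\partial_r+q\partial-A,$$

these should satisfy $(\Psi_1,p_0)=0$, $(\Psi_2,p_0)=1$ and

$$\big[\nabla^2\Psi-r^{-1}\nabla\Psi+r^{-2}(\Psi+\partial^2\Psi)\big]D-\omega\partial\Psi+\Psi\,(f'(U)-\lambda)=0.\tag{2.4}$$

**Lemma 2.1.** *There is $y=(U,q,\Psi,\nu,Q)$, entire in $r$ and holomorphic in $\lambda$ near $\lambda_*$, that solves (2.3)–(2.4) up to errors $O(e^{-cr})$ in $H^1(S^1)$ as $r\to+\infty$. The pair $(U,q)$ is real for real $r$ and independent of $\lambda$. On the closed half-plane $\operatorname{Re}r\ge0$ we have $y=y_0+y_1/r+O(|r|^{-2})$ and $y_r=O(|r|^{-2})$. In particular,*

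$$Q=\mu(\lambda)-\frac{a(\lambda)}r+O(|r|^{-2}),\qquad \mu(\lambda_*)=0,\quad\mu'(\lambda_*)=\frac1d,\quad a(\lambda_*)=a_* .\tag{2.5}$$

*Proof.* Take $U$ and $\Psi_j$ in $\{v\in H^2:Dv\in H^3\}$, with residuals in $H^1$. Regard $1/r,\lambda,y_r,y_{rr}$ as parameters. At the values $(0,\lambda_*,0,0)$ the equations are solved by $y=(u_0,k,(\psi_1,\psi_0),\nu_*,0)$. The linearization in $y$ is block triangular and Fredholm of index zero. Its $(U,q)$ block is invertible by (H1).

For the other block, write $L_0(\nu)^T-\lambda_*=M_0+M_1(\nu-\nu_*)+M_2(\nu-\nu_*)^2$. Hypothesis (H2) gives

$$(p_0,M_1\psi_0)=0,\qquad (p_0,M_1\psi_1+M_2\psi_0)=d .$$

A kernel element $(\dot\Psi,\dot\nu,\dot Q)$ satisfies

$$M_0\dot\Psi_2+\dot\nu M_1\psi_0+\dot Q(M_1\psi_1+M_2\psi_0)=0,$$

$$M_0\dot\Psi_1+M_1\dot\Psi_2+\dot\nu(M_1\psi_1+2M_2\psi_0)+\dot QM_2\psi_1=0 .$$

Pairing the first equation with $p_0$ gives $\dot Q=0$, and then $\dot\Psi_2=\dot\nu\psi_1$. Pairing the second gives $2d\dot\nu=0$. The normalization now forces $\dot\Psi=0$.

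The equations are therefore locally equivalent to $y=\mathcal G(1/r,\lambda,y_r,y_{rr})$ with $\mathcal G$ holomorphic. To first order, $U=u_0+u_1/r$ and $q=k+\beta/r$. Pairing the second row of (2.4) with $p_0$ gives $Q=(\lambda-\lambda_*-b/r)/d$ to first order. These are the coefficients in (2.5).

We now iterate on shrinking domains, as in Neishtadt's averaging method [5]:

$$y^{(0)}=\mathcal G(0,\lambda,0,0),\qquad y^{(m+1)}=\mathcal G(1/r,\lambda,y^{(m)}_r,y^{(m)}_{rr}).$$

Shrinking a domain by $K$ gains a factor $C/K$ in Cauchy's estimate. So for large $K$, by induction, $y^{(m)}$ is holomorphic on $\{|r|>Km\}\cup\{\infty\}$, and $\|y^{(m)}-y^{(m-1)}\|\le C2^{-m}/K$ there. This difference is $O(r^{-m})$ at infinity. Hence the coefficient $y_j$ of $r^{-j}$ in $y^{(m)}$ is the same for all $m\ge j$, and $\|y_j\|\le C(Kj)^j$.

Sum this series by a truncated Laplace transform [1]:

$$y(r)=y_0+\int_0^\infty e^{-r\sigma}\chi(\sigma)\sum_{j\ge1}\frac{y_j\sigma^{j-1}}{(j-1)!}\,d\sigma .$$

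Here $\chi$ is a smooth cutoff, equal to $1$ near $0$ and vanishing for $\sigma\geq 1/(4eK)$. Integration by parts gives the expansion on $\operatorname{Re}r\ge0$.

Let $s$ be large, $|r-s|\le1$, and $m=\lfloor s/8K\rfloor$. The terms with $j>m$ contribute $O(2^{-m})$, both to $y$ and to $y^{(m)}$. For $j\le m$, the $j$th term of $y$ differs from $y_jr^{-j}$ by at most $Ce^{-cs}(2Kj/\operatorname{Re}r)^j$. So $y-y^{(m)}=O(e^{-cs})$, and the same bound holds for derivatives at $r=s$. Since $y^{(m)}$ solves the equations up to $O(2^{-m})$, the lemma follows. ∎

At $r=\infty$, equation (2.4) shows that the eigenvalues $\nu\pm\sqrt{\mu}$ of $A$ are the two spatial eigenvalues near $\nu_*$. Near the edge, the absolute spectrum is thus the arc $\{\mu(\lambda)\le0\}$.

### 2.4 Accuracy

We next show that $\tilde u$ is exponentially close to the true spiral. The tool is a local comparison with the wave train, which is used at two values $\lambda_0$:

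- For $\lambda_0=0$, put $\eta_0=0$ and let $\mathcal C$ be spanned by $u_0'(\theta+k\rho)$.
- For $\lambda_0=\lambda_*$, put $\eta_0=\eta$ and let $\mathcal C$ be spanned by $e^{\nu_*\rho}p_0$ and $e^{\nu_*\rho}(\rho p_0+p_1)$, evaluated at $\theta+k\rho$.

**Lemma 2.2.** *There is $c_0>0$ such that, for all $\epsilon,K>0$, there are $K',\epsilon'>0$ with the following property. Let $s\ge1/\epsilon'$ and $\rho=r-s$. Suppose that $(\mathcal D+B)v=g$ on $|\rho|\le K'$, with $B_\theta$ bounded by a fixed constant and $|B-B_0(\theta+k\rho)+\lambda_0|\le\epsilon'$. Then for some $v_c\in\mathcal C$, the $L^2$ norms on $|\rho|\le K$ of $v-v_c$, and of $\partial_\theta$, $D\partial_r$, $D\partial_r^2$ applied to it, are at most*

$$\epsilon\max_{|\rho|\le K'-1}e^{-\eta_0\rho-c_0|\rho|}\|v\|_{s+\rho}+C_{\epsilon,K}\big(\|g\|+\|g_\theta\|\big).$$

*Proof.* Let $P=D\partial_\rho^2+\omega\partial_\theta+B_0(\theta+k\rho)-\lambda_0$. At fixed $\theta+k\rho$, the Laplace transform in $\rho$ turns $P$ into $L_0(\nu)-\lambda_0$.

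For $D_j>0$ and bounded $\operatorname{Re}\nu$, the symbol $D_j(\nu+ikm)^2+i\omega m$ tends to infinity with $|\operatorname{Im}\nu|$, uniformly in $m$. By a Schur complement and (H1), $(L_0(\nu)-\lambda_0)^{-1}$ is bounded for large $|\operatorname{Im}\nu|$. For small $c_0$, its only pole in $|\operatorname{Re}\nu-\eta_0|\le2c_0$ is therefore $0$ or $\nu_*$.

For compactly supported $y$, split $Py$ into its parts on $\pm\rho>0$ and invert these along $\operatorname{Re}\nu=\eta_0\pm2c_0$. The sum of the results differs from $y$ by a residue $v_c\in\mathcal C$. Hence

$$\|e^{-\eta_0\rho-2c_0|\rho|}(y-v_c)\|\le C\|e^{-\eta_0\rho-2c_0|\rho|}Py\| .$$

Take for $y$ the function $v$ cut off near $|\rho|=K'-2$. The interior estimate controls the cutoff terms, $Dv_r/r$ and $Dv_{\theta\theta}/r^2$. The right side is then at most $C(\epsilon'+1/(s-K')+e^{-c_0K'})$ times the maximum in the statement, plus the terms in $g$. Choose $K'$ and then $\epsilon'$. The derivative bounds follow from (2.2) for $P$. ∎

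**Proposition 2.3.** *After a constant is added to $\tilde\varphi$, we have $\|u_*-\tilde u\|_s\le Ce^{-cs}$ and $\varphi-\tilde\varphi\to0$.*

*Proof.* Let $\tilde u^\sigma$ be $\tilde u$ rotated by $\sigma$. For large integers $s$, let $\sigma_s$ minimize $\|u_*-\tilde u^\sigma\|_s$ near $\sigma=\varphi(s)-\tilde\varphi(s)$, and call the minimum $\delta_s$. By (H3), $\delta_s\to0$ and $\sigma_s-\varphi(s)+\tilde\varphi(s)\to0$. Neighboring annuli overlap, so

$$|\sigma_{s+1}-\sigma_s|\le C(\delta_s+\delta_{s+1}).$$

It follows that $v=u_*-\tilde u^{\sigma_s}$ satisfies $\|v\|_{s+j}\le C\sum\delta_i$, where the sum runs between $s$ and $s+j$.

After a rotation, $v$ satisfies the assumptions of Lemma 2.2 with $\lambda_0=0$, $B=\int_0^1f'(\tilde u^{\sigma_s}+\tau v)\,d\tau$ and $g=O(e^{-cs})$. By minimality, $v$ is orthogonal to $\partial_\theta\tilde u^{\sigma_s}$ on the annulus, and hence almost orthogonal to $\mathcal C$. So $\delta_s\le2\|v-v_c\|_s$. For a small $c>0$ and all large $s$ this gives

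$$\delta_s\le\tfrac12\sup_ie^{-c|i-s|}\delta_i+Ce^{-cs}.$$

Multiply by $\min(e^{cs},N)$, take the supremum over $s$, and let $N\to\infty$. We obtain $\delta_s=O(e^{-cs})$, and so $\sigma_s$ converges exponentially. ∎

### 2.5 Reduction to a scalar equation

Fix $\gamma$ much smaller than all the rates $c,c_0$ above. By (H4a) there is a compactly supported functional $\ell_c$ such that $v\mapsto((\mathcal L_*-\lambda)v,\ell_cv)$ is invertible for $\lambda$ near $\lambda_*$. Let $V(\lambda)$ be the preimage of $(0,1)$, and set

$$x(r)=\int_0^{2\pi}\big[\Psi DV_r-(\nabla\Psi-\Psi/r)DV\big]\,d\theta\in\mathbb C^2 .$$

Differentiation and integration by parts show that $Ax-x'$ is the integral of $V$ against the left side of (2.4), with $f'(u_*)$ in place of $f'(U)$. By Lemma 2.1 and Proposition 2.3, its integral over $[s,s+1]$ is $O(e^{(\eta-c)s})$.

For large $r$ and $\lambda$ near $\lambda_*$, the matrix $A$ is close to a Jordan block with eigenvalue $\nu_*$. Solutions of $\bar x'=A\bar x$ therefore obey

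$$e^{-\eta r}|\bar x(r)|\le Ce^{\gamma|r-s|/2}e^{-\eta s}|\bar x(s)|,\qquad r,s\ge1 .\tag{2.6}$$

Variation of constants from infinity gives one such solution, holomorphic in $\lambda$, with $x-\bar x=O(e^{(\eta-c)r})$. Write $\bar x=e^{\int_1^r\nu}(w,w')$. Then

$$w''=Q(r;\lambda)\,w .\tag{2.7}$$

At $\lambda_*$, put $\sigma=2\sqrt{a_*r}$ and $W=(a_*/r)^{1/4}w$. By (2.5), $W_{\sigma\sigma}=(-1+O(\sigma^{-2}))W$ in the sector $|\arg\sigma-\alpha/2|\le\pi/4$. The Liouville–Green theorem [6, Chapter 6] gives

$$W=c_+e^{i\sigma}+c_-e^{-i\sigma}+o(e^{|\operatorname{Im}\sigma|})\tag{2.8}$$

uniformly in the sector, and the formula may be differentiated. If $\alpha>\pi/2$, the first term is recessive throughout the sector and we set $c_+=0$. These are the amplitudes in (H4c). In particular $\bar x\neq0$.

From now on $o(1)$ refers to the joint limit $\lambda\to\lambda_*$, $R\to\infty$.

**Proposition 2.4.** *For large $R$, the spectrum of $\mathcal L_R$ in a fixed neighborhood of $\lambda_*$ consists of the zeros, with multiplicity, of a holomorphic function*

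$$\mathcal E_R(\lambda)=(1+o(1))\,w(R)+O(|w'(R)|).\tag{2.9}$$

*Each eigenspace is spanned by one function $v$. For fixed $s\in(0,1)$ and large $R$, $\|v\|_{sR}$ is comparable to $|\bar x(sR)|$.*

*Proof.* **Step 1: $x$ controls $V$.** Evaluate the integral defining $x$ with the limiting coefficients at $r=\infty$, $\lambda=\lambda_*$. On $v_0=e^{\nu_*\rho}p_0$, at $\rho=0$, it gives

$$\big((M_1\psi_1+M_2\psi_0,p_0),\ (M_1\psi_0,p_0)\big)=(d,0).$$

On the second element of $\mathcal C$, the equation $x_1'=\nu_*x_1+x_2$ then gives $x_2=d$. So this evaluation is an isomorphism from $\mathcal C$ to $\mathbb C^2$. Lemma 2.2 yields, for large $s$ and $\lambda$ near $\lambda_*$,

$$e^{-\eta s}\|V\|_s\le Ce^{-\eta s}|\bar x(s)|+\epsilon\sup_re^{-c_0|r-s|}e^{-\eta r}\|V\|_r .$$

Divide by $e^{-\eta s}|\bar x(s)|+e^{\gamma s}/N$. The supremum of the resulting quotient is finite, and (2.6) lets us absorb the last term. Letting $N\to\infty$ gives $\|V\|_s\le C|\bar x(s)|$. For large $s$ the reverse bound follows from the interior estimate. A second use of Lemma 2.2 shows that, on bounded intervals of $\rho=r-R$ and after rotation by $\varphi(R)$,

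$$V=d^{-1}\bar x_1(R)\,v_0+O(|\bar x_2(R)|)+o(|\bar x(R)|)\tag{2.10}$$

in the norms of that lemma.

**Step 2: a bordered problem.** By (H4b) there is a compactly supported $h$ such that $(v,E)\mapsto(\mathcal L_{\rm bs}-\lambda_*)v-Eh$ is invertible. Let $\ell_b(g)$ be the $E$-component of the preimage of $g$.

Invertibility persists, with a nearby inverse, when $\varsigma(\rho)D\partial_\theta^2$ is added with $\varsigma\geq0$ small. To see this, let $G_\varsigma$ be the resolvent of $D(\partial_\rho^2+\varsigma\partial_\theta^2)+\omega\partial_\theta$ at a fixed large positive number. Then (2.2) gives

$$G_\varsigma-G_0=-(\partial_\theta G_\varsigma)\,\varsigma D\,(\partial_\theta G_0)=O(\sup\varsigma),$$

and we substitute $v=G_\varsigma g$. We take $\varsigma=\max(R+\rho,R/2)^{-2}$.

On the disk use the weight $e^{-(\eta+\gamma)(r-R)}$ and the measure $(r/R)\,dr\,d\theta$. Place $h$ at the boundary, rotated by $\varphi(R)$, and consider

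$$\mathcal P(v,E)=\big((\mathcal L_R-\lambda)v-Eh,\ \ell_cv\big).$$

Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $r\le R-2K$ and $\chi_1=0$ for $r\ge R-K$. Given data $(g,z)$, apply the planar inverse to $(\chi_1g,z)$ and the boundary inverse to $\chi_2g$. Multiply the resulting functions by $\chi_1$ and $\chi_2$, and add them. By (2.2) and (H3), this is a right inverse of $\mathcal P$ up to an error $O(1/K)+o(1)$. Applying the two model estimates to $\chi_1v$ and $(\chi_2v,E)$ proves injectivity in the same way.

Thus $\mathcal P$ is invertible, and $\mathcal P^{-1}(g,0)$ is bounded uniformly in terms of $\|g\|$. Its $E$-component is

$$\ell_b(\chi_2g)+\big(O(1/K)+o(1)\big)\|g\| .\tag{2.11}$$

Let $(v,E)=\mathcal P^{-1}(0,1)$. By the standard theory of bordered (Grushin) problems [11], the zeros of $E(\lambda)$ are the spectrum, with multiplicity, and at a zero $v$ spans the eigenspace.

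**Step 3: evaluation of $E$.** Let $\chi(\rho)$ equal $1$ for $\rho\le-2$ and vanish near $0$. Then $(v-\chi V,E)=-\mathcal P^{-1}(g,0)$, where

$$g=[D\Delta,\chi]V+\chi\,(f'(u_R)-f'(u_*))V+(\omega_R-\omega)\chi V_\theta .$$

By (H3), (2.6) and Step 1, the weighted norm of $g$ on the unit annulus at $r$ is at most $Ce^{-c(R-r)}|\bar x(R)|$. Together with (2.10), this gives

$$g=d^{-1}\bar x_1(R)\,g_0+O(|\bar x_2(R)|)+o(|\bar x(R)|),\qquad g_0=(\mathcal L_{\rm bs}-\lambda_*)(\chi v_0).$$

We have $\ell_b(g_0)\ne0$. Otherwise $\chi v_0$, minus a more rapidly decaying function, would be a null solution excluded by (H4b). Letting $K\to\infty$ in (2.11), we see that $\mathcal E_R=-d\,e^{-\int_1^R\nu}E/\ell_b(g_0)$ satisfies (2.9).

Finally, $v-\chi V$ has weighted norm $O(|\bar x(R)|)$. By (2.6), its local norm at $r=sR$ is $O(e^{-\gamma(R-r)/2}|\bar x(r)|)$. Step 1 now gives the last claim. ∎

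### 2.6 The limiting curve

With principal branches, define

$$F(t)=\sqrt{1-t}+\frac{\arcsin\sqrt t}{\sqrt t},\qquad G(t)=\frac{\pi}{2\sqrt t},\qquad H(t)=\sqrt{t-1}-\frac{\operatorname{arccosh}\sqrt t}{\sqrt t}.$$

The actions $S=\sqrt t\,F$ and $\xi=\sqrt t\,H$ satisfy $S'=\sqrt{1/t-1}$ and $\xi'=\sqrt{1-1/t}$. Also $S=\pi/2\mp i\xi$ for $\pm\operatorname{Im}t>0$. Let $\Omega=\{\operatorname{Re}\xi>0\}$.

By the Schwarz–Christoffel formula, $S$ maps the upper half-plane onto the region to the right of the broken line $i\infty,\,0,\,\pi/2,\,\pi/2-i\infty$. Hence $\xi$ maps $\Omega$ onto the right half-plane, and $S$ maps the rest of the upper half-plane onto the first quadrant. Define

$$\begin{aligned}
\Gamma^{F}&=\{t\notin\Omega:\ \arg F=-\alpha/2\}&&\text{(bulk arm)},\\
\Gamma^{G}&=\{t\in\overline\Omega:\ \arg t=\alpha\}&&\text{(Coulomb arm)},\\
\Gamma^{H}&=\{t\in\overline\Omega:\ \arg H=(\pi-\alpha)/2\}\cup\{1\}&&\text{(wall arm)},
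\end{aligned}$$

and let $\Gamma_\alpha$ be their union.

**Lemma 2.5.** *If $0<\alpha<\pi/2$, then $\Gamma_\alpha$ is Y-shaped. The three arms meet at the unique point $t_J\in\partial\Omega$ with $\arg t_J=\alpha$. The wall arm joins $t_J$ to $1$, and the other two arms are unbounded. If $\alpha\ge\pi/2$, only the wall arm is present, and it runs from $1$ to infinity. If $\alpha=0$, then $\Gamma^F=(-\infty,1]$, $\Gamma^G=[1,\infty)$, and we put $t_J=1$.*

*Proof.* For $\operatorname{Im}t>0$,

$$\frac{d\log t}{d\log S}=\int_0^1\sqrt{\frac{1-st}{s(1-t)}}\,ds,\qquad \frac{d\log t}{d\log\xi}=\int_0^1\frac{(t-1)\sqrt s\;ds}{\sqrt t\,\sqrt{1+s(t-1)}} .$$

Both integrands have positive imaginary part. So $\arg t$ increases strictly along rays in the $S$- and $\xi$-planes. Since $S\sim2\sqrt t$ at $0$ and $\xi\sim t$ at infinity, we find:

- On the ray $\arg S=\sigma\in[0,\pi/2)$, $\arg t$ rises from $2\sigma$ to $\sigma+\pi/2$. So $\arg F$ falls from $0$ to $\sigma/2-\pi/4$.
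- On the ray $\arg\xi=\sigma\in(0,\pi/2]$, $\arg t$ rises from $0$ to $\sigma$. So $\arg H$ falls from $\sigma$ to $\sigma/2$.

In the lower half-plane all signs are reversed. Thus, for $0<\alpha<\pi$, the bulk arm crosses exactly the $S$-rays with $\sigma<\pi/2-\alpha$. The wall arm crosses exactly the $\xi$-rays with $(\pi-\alpha)/2<\sigma<\pi-\alpha$. Each crossing is unique and transverse.

The upper boundary of $\Omega$ lies on both $\arg S=0$ and $\arg\xi=\pi/2$. It is a graph over $0\le\arg t<\pi/2$, and on it all three conditions reduce to $\arg t=\alpha$. For $\alpha=0$ or $\pi$, the arms lie on the real axis, where $F'<0$ and $H'>0$. ∎

The proof also shows that $|\arg F|<\pi/4$ off $\Omega$, that $|\arg H|<\pi/2$ on $\overline\Omega\setminus\{1\}$, and that $F'$ and $H'$ do not vanish in the interior of their arms.

### 2.7 Solution of the scalar equation

With $a=a(\lambda)$ and $\mu=\mu(\lambda)$, put

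$$t=\frac{\mu R}{a},\qquad\Lambda=\sqrt{aR},\qquad\kappa=\frac{\Lambda}{\sqrt t},\qquad X=\kappa\xi(t),\qquad z=\kappa^{2/3}\big(\tfrac32\xi(t)\big)^{2/3}.$$

Here $\kappa^2=a^2/\mu\to\infty$, and $z$ is holomorphic off $t\le0$, with $z\sim\Lambda^{2/3}(t-1)$ near $t=1$. Define

$$J=|\operatorname{Im}\Lambda F|\quad(t\notin\Omega),\qquad J=|\operatorname{Im}\Lambda G|+|\operatorname{Re}\Lambda H|\quad(t\in\Omega),$$

and $\mathcal A_\pm(z)=2\sqrt\pi\,e^{\pm i\pi/12}\mathrm{Ai}(-e^{\pm i\pi/3}z)$. Let $\Pi=(a/R)^{-1/4}(1-t)^{-1/4}$.

**Proposition 2.6.** *Uniformly for $t\notin(-\infty,0]$,*

$$\mathcal E_R=\Pi\,(-z)^{1/4}\Big[c_+e^{i\pi\kappa/2}\mathcal A_+(z)+c_-e^{-i\pi\kappa/2}\mathcal A_-(z)+o\big((1+|z|)^{-1/4}e^J\big)\Big].\tag{2.12}$$

*The prefactor is holomorphic and nonzero, also at $t=1$. If $t\notin\Omega$ and the segment $[0,S(t)]$ stays a fixed distance from $\pi/2$, then*

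$$\mathcal E_R=\Pi\,\big[c_+e^{i\Lambda F}+c_-e^{-i\Lambda F}+o(e^J)\big].\tag{2.13}$$

*Both formulas also hold for $w(R)$.*

*Proof.* In the variable $\tau=tr/R$, equation (2.7) becomes

$$w_{\tau\tau}=\big(\kappa^2(1-1/\tau)+O(|\tau|^{-2})\big)w .$$

We join $\tau=0$ to $\tau=t$ by one path. If $t\notin\Omega$, it is the segment $[0,S(t)]$ in the $S$-plane. If $t\in\Omega$, it is $0\le\tau\le1$ followed by the segment $[0,\xi(t)]$ in the $\xi$-plane. The bounds on $\arg\tau$ in Lemma 2.5 give $|\arg r|\le\pi/2$ on the path, so (2.5) applies. The total variation of $\operatorname{Im}\kappa S$ along the path is $J$.

Start at the point where $|\kappa S|=N$, with $N$ large and fixed. This point precedes $t$, since $|F|$ is bounded below off $\Omega$. Its $r$-coordinate stays in a compact set, and $\kappa S-2\sqrt{a_*r}\to0$ there as $\lambda\to\lambda_*$.

Use Langer's transformation [6, Chapter 11]. Let $z(\tau)$ be defined as above with $\xi(\tau)$ in place of $\xi(t)$, and write

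$$w=(a/r-\mu)^{-1/4}(-z)^{1/4}\,Y .$$

Then $Y_{zz}=(z+\Xi)Y$ with $\Xi z_\tau^2=O(|\tau|^{-2})$, because the Schwarzian derivative of $z(\tau)$ is $O(|\tau|^{-2})$. Therefore

$$\int\frac{|\Xi|\,|dz|}{|z|^{1/2}}\le\frac C{|\kappa|}\int\frac{|dS|}{|\tau||1-\tau|}\le\frac C{|\kappa|}\int\frac{1+|S-\pi/2|^{-2/3}}{|S|^2}\,|dS|\le\frac CN .\tag{2.14}$$

Measure solutions in the norm $(1+|z|)^{1/4}|Y|+(1+|z|)^{-1/4}|Y_z|$. Between two points of the path, a solution of Airy's equation grows by at most $C$ times the exponential of the variation of $\operatorname{Im}\kappa S$. Indeed, the part of the path in $|z|\le1$ has bounded length. Elsewhere $W=z^{1/4}Y$ solves $W_{XX}=(1-5/(36X^2))W$, and $\int|X|^{-2}|dX|\le C$ on straight segments.

Let $Y_0$ be the combination of $\mathcal A_\pm$ in (2.12). At the starting point,

$$(-z)^{1/4}e^{\pm i\pi\kappa/2}\mathcal A_\pm(z)=e^{\pm i\kappa S}(1+o(1)).$$

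This is the standard expansion of $\mathrm{Ai}$. It is valid because $\arg\kappa$ lies, up to $o(1)$, in $[-\pi/2,\pi]$, and in $[-\pi/2,3\pi/4]$ when $c_+\ne0$. By (2.8) and continuity in $\lambda$, the initial norm of $Y-Y_0$ is at most $(\epsilon_N+o(1))e^{|\operatorname{Im}\kappa S|}$, where $\epsilon_N\to0$ as $N\to\infty$. Duhamel's formula, Gronwall's inequality and (2.14) bound its norm at $\tau=t$ by $C(\epsilon_N+1/N+o(1))e^J$.

This proves (2.12) for $w(R)$. The derivative $w'(R)$ is smaller than the envelope of $w(R)$ by a factor $O(|\mu-a/R|^{1/2}+R^{-2/3})=o(1)$. So (2.9) gives (2.12) for $\mathcal E_R$.

For (2.13), repeat the argument with $W=(a/r-\mu)^{1/4}w$ and the comparison functions $e^{\pm i\kappa S}$. The error integral is now at most $C|\kappa|^{-1}\int(|S|^{-2}+|S-\pi/2|^{-2})\,|dS|\le C/N$. The case $t=0$ follows by continuity. ∎

We need one further form of (2.12). Let $t$ be near a point of $\overline\Omega\setminus\{1\}$, or large with $|\arg t|\le\pi/2+\delta$ for a small $\delta$. Then $\arg X$ lies in a compact subset of $(-\pi/2,3\pi/2)$. Put

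$$T_1=e^{i\pi\kappa/2+X},\qquad T_2=e^{-i\pi\kappa/2+X},\qquad T_3=e^{-i\pi\kappa/2-X}.$$

The Airy expansions show that, up to a constant of modulus one,

$$\mathcal E_R/\Pi=c_+e^{i\pi/4}T_1+c_-e^{-i\pi/4}T_2+c_-e^{i\pi/4}T_3+o\big(\max_j|T_j|\big).\tag{2.15}$$

Here we used $e^J\le\max_j|T_j|$, which is checked as follows:

- Outside $\Omega$ in the upper half-plane, $e^{\pm i\Lambda F}$ are $T_1$ and $T_3$.
- Outside $\Omega$ in the lower half-plane, $\operatorname{Im}\kappa>0$, so $e^J\le\max(|T_2|,|T_3|)$.
- In $\Omega$, the inequality $\operatorname{Im}\kappa<0$ implies $|\arg X|<\pi/2$, so $|e^{i\pi\kappa/2-X}|\le|T_1|$.

## 3. Results

Hypotheses (H1)–(H4) are assumed throughout. When $\alpha<\pi/2$, define $\Theta_0$ by $e^{2i\Theta_0}=c_-/c_+$. Let $-j_1>-j_2>\cdots$ be the zeros of $\mathrm{Ai}$.

### 3.1 Spectra

We begin with the window $|\lambda-\lambda_*|=O(1/R)$.

**Theorem 3.1 (edge law).** *Rescale the eigenvalues of $\mathcal L_R$ by $t=R(\lambda-\lambda_*)/b$, and put $\Lambda=\sqrt{a_*R}$. The following hold as $R\to\infty$.*

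*(i) A compact set disjoint from $\Gamma_\alpha$ eventually contains no rescaled eigenvalue. The counting measure, divided by $\sqrt{|a_*|R}$, converges vaguely to the measure on $\Gamma_\alpha$ with arclength density*

$$\frac{|F'|}\pi\ \text{ on }\Gamma^F,\qquad\frac{|G'|}\pi\ \text{ on }\Gamma^G,\qquad\frac{|H'|}\pi\ \text{ on }\Gamma^H .$$

*(ii) Near each point of $\Gamma_\alpha$ other than $1$ and $t_J$, the eigenvalues are simple. They correspond one-to-one to consecutive integers $n$ through*

$$\begin{aligned}
\Lambda F(t)&=\pi(n+\tfrac12)+\Theta_0+o(1)&&\text{on }\Gamma^F,\\
\Lambda G(t)&=\pi(n+\tfrac14)+\Theta_0+o(1)&&\text{on }\Gamma^G,\\
-i\Lambda H(t)&=\pi(n-\tfrac14)+o(1)&&\text{on }\Gamma^H .
\end{aligned}$$

*(iii) If $\alpha>0$, the eigenvalues in a small fixed neighborhood of $t=1$ are simple and are given by $z=e^{i\pi/3}j_n+o(1)$. For each fixed $n$,*

$$\lambda_n=\lambda_*+\frac bR+\frac{b\,e^{i\pi/3}j_n}{a_*^{1/3}R^{4/3}}+o(R^{-4/3}).\tag{3.1}$$

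*Proof.* On compact sets, $t$ and $\Lambda$ differ from those of §2.7 by $O(1/R)$ and $O(R^{-1/2})$. This changes all phases by $o(1)$. Define the continuous function

$$\Phi(t)=\begin{cases}|\operatorname{Im}e^{i\alpha/2}F|,&t\notin\Omega,\\[2pt] |\operatorname{Im}e^{i\alpha/2}G|+|\operatorname{Re}e^{i\alpha/2}H|,&t\in\Omega.\end{cases}\tag{3.2}$$

Use (2.13) outside $\overline\Omega$ and (2.15) near $\overline\Omega\setminus\{1\}$. In (2.13) the two exponentials balance only on $\Gamma^F$. In (2.15) the largest exponential fails to be unique only on $\Gamma^G$ and $\Gamma^H$. When $\alpha\ge\pi/2$, the term containing $c_+$ is never the largest. So by (H4c), off $\Gamma_\alpha$ a single term with nonzero coefficient dominates. Locally uniformly there, $\mathcal E_R\neq0$ and

$$(|a_*|R)^{-1/2}\log|\mathcal E_R|\to\Phi .\tag{3.3}$$

The functions on the left are subharmonic, and Proposition 2.6 bounds them above on compact sets. They therefore converge in $L^1_{\rm loc}$, and the normalized zero-counting measures converge to $\Delta\Phi/2\pi$. The jumps of the normal derivative of $\Phi$ give the stated densities. There are no point masses, since $\Phi$ is bounded near $1$ and $t_J$. This proves (i).

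At the points in (ii), exactly two exponentials balance. Up to a nonvanishing factor, $\mathcal E_R$ equals $\cos\Theta+o(e^{|\operatorname{Im}\Theta|})$, where on the three arms respectively

$$\Theta=\Lambda F-\Theta_0,\qquad \Theta=\Lambda G+\tfrac\pi4-\Theta_0,\qquad \Theta=-i\Lambda H-\tfrac\pi4 .$$

In each case $\Theta$ is a local conformal coordinate, so Rouché's theorem gives (ii).

For (iii), near $t=1$ we have $\operatorname{Im}\kappa\ge c|\kappa|$, while $|X|$ is a small multiple of $|\kappa|$. The $c_+$ term in (2.12) is then negligible. Moreover, $e^J|e^{i\pi\kappa/2}|$ is the modulus of the leading exponential of $\mathcal A_-(z)$. To check this off $\Omega$, note that $\arg(-z)$ lies within about $2\pi/3$ of $\alpha/3$, where $\mathcal A_-\sim(-z)^{-1/4}e^{\frac23i(-z)^{3/2}}$. In $\Omega$ it follows from the expansion used for (2.15). The error in (2.12) is thus small compared with $\mathcal A_-$, except near the zeros $z=e^{i\pi/3}j_n$. Rouché's theorem and $z\sim\Lambda^{2/3}(t-1)$ finish the proof. ∎

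Next we account for the rest of a fixed neighborhood of the edge.

**Theorem 3.2 (convergence rate).** *Let $\alpha\ne\pi/2$ and let $\epsilon>0$ be small. There are $C_1,\delta_1>0$ such that, for large $R$, every eigenvalue with $C_1/R\le|\mu(\lambda)|\le\delta_1$ is simple and is of one of two kinds.*

*(i) Coulomb eigenvalues, which occur only for $\alpha<\pi/2$. They satisfy*

$$\Big|\frac{\pi a(\lambda)}{2\sqrt{\mu(\lambda)}}-\pi(n+\tfrac14)-\Theta_0\Big|\le\epsilon ,$$

*and there is exactly one for each positive integer $n$ in the interior of the corresponding range.*

*(ii) Eigenvalues with $|\arg(-\mu)|\le\epsilon$. They satisfy*

$$\operatorname{Im}\mu(\lambda)=\operatorname{Im}a(\lambda)\,\frac{\log(R|\mu(\lambda)|)}R+O\Big(\frac1R\Big).\tag{3.4}$$

*Every point of the absolute spectrum with $2C_1/R\le|\mu|\le\delta_1/2$ lies within $O(\log(R|\mu|)/R)$ of an eigenvalue of the second kind.*

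*Proof.* Here $|t|$ and $|\kappa|$ are large, and the $o(1)$ errors are as small as we please. Fix $\delta$ small compared with $|\alpha-\pi/2|$. Use (2.15) for $|\arg t|\le\pi/2+\delta$, where $\arg X\approx(\alpha+\arg t)/2$. Use (2.13) for $|\arg t|\ge\pi/2+\delta/2$.

Suppose $\alpha<\pi/2$. In the first sector $T_3$ is negligible, and the balance of $T_1$ with $T_2$ gives (i) by Rouché's theorem. In the second sector, $\mathcal E_R$ is proportional to a slightly perturbed shifted cosine of $\Theta=\Lambda F$.

Suppose $\alpha>\pi/2$. In the second sector $e^{-i\Lambda F}$ dominates, so there are no zeros. In the first, $T_1$ is negligible, and we obtain a slightly perturbed shifted cosine of $\Theta=-i\Lambda H$.

Both $F^2$ and $-H^2$ equal $-t+\log|t|+O(1)$ for large $t$. In either case, therefore,

$$\Theta^2=-\mu R^2+aR\log(R|\mu|)+O(R).\tag{3.5}$$

So $\Theta$ is a small relative perturbation of $\pm R\sqrt{-\mu}$, and it is a conformal coordinate near the negative $\mu$-axis. By Rouché's theorem the zeros are simple, have $\operatorname{Im}\Theta=O(1)$, and are spaced by about $\pi$ in $\Theta$. At a zero, $\operatorname{Im}\Theta^2=O(|\Theta|)=O(R)$, and (3.5) gives (3.4). For the last claim, given $\mu_0<0$, take the zero with $\Theta^2=-\mu_0R^2+O(R)$ and use (3.5) again. ∎

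If $a_*$ is not real, (3.4) shows that the distance of these eigenvalues from the absolute spectrum has exact order $\log(R|\lambda-\lambda_*|)/R$. At a fixed location near the edge this is $(\log R)/R$, and the rate $1/R$ holds only within the edge window. This does not conflict with the data in [13]: between $R=20$ and $R=80$, each doubling multiplies $(\log R)/R$ by about $0.6$.

The eigenvalues in (i) satisfy $\lambda-\lambda_*\approx b^2/(4dn^2)$. They are the disk counterparts of the point eigenvalues of [8]. Theorem 3.1 shows where this sequence ends on a disk: at $n\approx\sqrt{|a_*|R}/(2\sqrt{|t_J|})$, where it meets the other two arms.

### 3.2 Eigenfunctions

The wave train alone predicts that eigenfunctions at the edge grow like $e^{\eta r}$. The function $\Phi$ in (3.2) gives the correction.

**Theorem 3.3.** *Let $\lambda_R$ be eigenvalues with $R(\lambda_R-\lambda_*)/b\to t$, and let $v_R$ be eigenfunctions normalized at the core by $\ell_cv_R=1$. For each $s\in(0,1)$ with $st\notin\Gamma_\alpha$,*

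$$\log\|v_R\|_{sR}=\eta sR+\sqrt{|a_*|sR}\;\Phi(st)+o(\sqrt R).$$

*Proof.* By Proposition 2.4 the left side equals $\log|\bar x(sR)|+O(1)$. Lemma 2.1 gives $\int_1^{sR}\nu=\nu_*sR+O(\log R)$. Now apply Proposition 2.6 at radius $sR$, which replaces $t$ by $st$. As in (3.3), $\log|w(sR)|=\sqrt{|a_*|sR}\,\Phi(st)+o(\sqrt R)$, and $w'(sR)=o(w(sR))$. ∎

On the bulk arm $\Phi(t)=0$, while $\Phi(0)=2\sin(\alpha/2)$. For $\alpha>0$ the eigenfunction therefore first rises above the predicted exponential, by a factor $e^{c\sqrt R}$, and then falls back as it nears the boundary. Its average growth rate in the outer region is below the prediction. This agrees qualitatively with the observation in [13].

### 3.3 Implications for breakup

Suppose $\operatorname{Re}d>0$, so that the absolute spectrum leaves the edge toward the left.

**Corollary 3.4.** *The following hold for large $R$.*

*(i) If $\operatorname{Re}a_*>0$ and $\operatorname{Re}(b^2/d)>0$, there is an eigenvalue with $\operatorname{Re}\lambda\ge\operatorname{Re}\lambda_*+c$, where $c>0$ is independent of $R$.*

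*(ii) If $\operatorname{Re}a_*<0$ and $\operatorname{Re}b<0$, the rightmost eigenvalue in a fixed neighborhood of $\lambda_*$ is $\lambda_1$ of (3.1).*

*Proof.* For (i), fix a large $n$ in Theorem 3.2(i).

For (ii), only the wall arm is present. Write

$$H=(t-1)^{3/2}t^{-1/2}\int_0^1\sqrt s\,\big(1+s(t-1)\big)^{-1/2}ds .$$

This shows that $\arg H\ge\frac12\arg(t-1)$ in the upper half-plane. So $0\le\arg(t-1)\le\pi-\alpha$ on the arm. Thus $b(t-1)$ lies in the sector spanned by $b$ and $-d$, which points into the left half-plane. The same is true of $be^{i\pi/3}a_*^{-1/3}$. By Theorem 3.1, $\lambda_1$ is rightmost in any fixed window. By Theorem 3.2, eigenvalues outside a large window satisfy $\operatorname{Re}(\lambda-\lambda_*)\le-c|\lambda-\lambda_*|$, and so lie further left. ∎

In case (i), a point eigenvalue destabilizes the spiral before the absolute spectrum does, as proposed in [8]. In case (ii), the finite disk lowers the leading growth rate by $|\operatorname{Re}b|/R$. This is much larger than the $O(R^{-2})$ shift in one-dimensional models without curvature [12].

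## 4. Conclusions

Near an edge, the spectrum of a spiral on a large disk follows a universal law. The model enters at leading order only through $b$ and $d$, and both are determined by one-dimensional periodic problems. The wall arm leaves the absolute spectrum and ends at $\lambda_*+b/R$, which offers an explanation for the curving branch reported in [13]. The same analysis gives the sharp convergence rate and the departure of eigenfunctions from exponential form.

The results have limits. As in [9], existence and non-resonance are hypotheses, and we have not verified them for a particular model. Condition (H4c) is specific to edges. Theorem 3.2 omits the borderline angle $\alpha=\pi/2$, although Theorem 3.1 includes it. Finally, the proof needs analytic kinetics. It allows a non-diffusing inhibitor, as in [13], but it does not apply literally to the piecewise polynomial kinetics used there. Whether $\Gamma_\alpha$ survives for kinetics of finite smoothness remains open.
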